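\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hR}{h_{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Res}{Res}

\title[Components of isentropes of real quadratic rational maps]{On the number of components of isentropes of real quadratic rational maps}
\author{Claude}
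\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $h\in(0,\log(2))$ we determine the number of connected components of the set of real quadratic rational maps of real entropy $h$. This number is finite, and it equals the number of intervals into which a Farey sequence, of order depending explicitly on $h$, divides $[0,1/2]$. Filom and Pilgrim showed that the level set is disconnected once $h$ exceeds the logarithm of the golden ratio. Our count shows that this threshold is sharp, and that the number of components tends to infinity as $h\to\log(2)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A basic way to describe how dynamical complexity changes in a family of maps is through the level sets of topological entropy, the \emph{isentropes}. For real polynomials with real critical points, Milnor conjectured that these sets are connected. This is now a theorem: see \cite{MT88} for degree two, \cite{DGMT,MTr} for degree three, and \cite{BvS,Koz} for arbitrary degree.

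Quadratic rational maps behave differently. Their real moduli space $\mathcal{M}_2(\R)$ is a plane \cite[\S10]{Mil}. Off the symmetry locus $\mathcal{S}(\R)$, the topological entropy of a real map on the circle $\hat{\R}=\R\cup\{\infty\}$ depends only on its conjugacy class, and defines a continuous function
$$
\hR:\mathcal{M}_2(\R)-\mathcal{S}(\R)\rightarrow[0,\log(2)].
$$
We write $\mathcal{E}_h$ for the isentrope $\hR=h$. Filom \cite{Fil} proved that the isentropes are connected within the region of maps with real critical points and three real fixed points. Gao \cite{Gao} and Bonifant, Milnor and Sutherland \cite{BMS} proved the same within the unimodal region. In the opposite direction, Filom and Pilgrim \cite[Theorem 1.1]{FP} used $(+-+)$-bimodal maps to show that $\mathcal{E}_h$ is disconnected when $\log\frac{1+\sqrt5}{2}<h<\log(2)$. Their theorem does not say what happens at smaller entropy values, nor how many components there are, nor whether there are finitely many. To our knowledge these questions have remained open, and the purpose of this paper is to answer them.

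For $q\geq 2$, let $r_q$ be the positive root of $t^{q-1}-t^{q-2}-\dots-t-1$ and put $h_q:=\log(r_q)$. By \cite[Lemma 4.1]{FP},
$$
0=h_2<h_3=\log\left(\frac{1+\sqrt5}{2}\right)<h_4<h_5<\cdots,\qquad h_q\to\log(2).
$$

\begin{theorem}\label{main}
Let $q\geq2$ and $h_q<h\leq h_{q+1}$. Then the isentrope $\mathcal{E}_h$ has exactly
$$
N(h)=\frac12\sum_{k=1}^{q}\varphi(k)
$$
connected components, where $\varphi$ is Euler's function, and each of them is unbounded. In particular, for $h\in(0,\log(2))$ the isentrope $\mathcal{E}_h$ is connected if and only if $h\leq\log\frac{1+\sqrt5}{2}$.
\end{theorem}

\noindent
Thus $N(h)$ takes the successive values $1,2,3,5,6,9,\dots$. From $r_q^{q-1}(2-r_q)=1$ and the classical estimate $\sum_{k\leq q}\varphi(k)\sim 3q^2/\pi^2$ we get
\begin{equation}\label{asymptotics}
N(h)\sim\frac{3}{2\pi^2}\left(\log_2\frac{1}{\log(2)-h}\right)^2\qquad\text{as } h\uparrow\log(2).
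\end{equation}

The starting point is the discovery in \cite{FP} of a critically finite map $f_{p/q}$ of entropy $h_q$ for each fraction $p/q$, lying in an unbounded hyperbolic component. We show that each $p/q\in(0,1/2)$ with $h_q<h$ cuts $\mathcal{E}_h$ exactly once, and that nothing else cuts it. In \S\ref{background} we choose coordinates in which the relevant bimodal maps fill a triangle. In \S\ref{maximum} we prove that $\hR$ obeys a maximum and a minimum principle. As in \cite{DGMT,MTr}, the tool is the monotonicity of entropy along curves defined by a critical relation. We obtain it from positive transversality, following Tsujii \cite{Tsu}, Levin, Shen and van Strien \cite{LSvS}, and Gao \cite{Gao}. One must also know that these curves are never closed. For periodic critical points in the unimodal region this is proved in \cite{Gao,BMS}; we give a winding number argument that covers bimodal maps and does not use density of hyperbolicity. In \S\ref{construction} we cut the triangle into cells indexed by the Farey tree, and show that in each cell the isentropes are connected. The cells are assembled in \S\ref{proof}.

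\section{Background on the Moduli Space and a Normal Form on the Circle}\label{background}
This section collects the facts that we quote and sets up our coordinates.

Following \cite{Mil}, let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the fixed point multipliers $\mu_1,\mu_2,\mu_3$ of a quadratic rational map. One has $\sigma_3=\sigma_1-2$, which, when no multiplier is $1$, is the formula
\begin{equation}\label{index}
\frac1{1-\mu_1}+\frac1{1-\mu_2}+\frac1{1-\mu_3}=1.
\end{equation}
The pair $(\sigma_1,\sigma_2)$ identifies $\mathcal{M}_2(\R)$ with $\R^2$. The locus $\mathcal{S}(\R)$ of classes with a non-trivial automorphism consists of the classes of $\frac1\mu(z+\frac1z)$ with $\mu\in\R-\{0\}$; all their multipliers are real.

A real map with non-real critical points covers $\hat\R$ twice and has entropy $\log(2)$. A real map with real critical points has degree zero on $\hat\R$, and restricts to a self-map of the interval $f(\hat\R)$. This interval map is unimodal when $-6<\sigma_1<2$, monotone or $(+-+)$-bimodal when $\sigma_1<-6$, and monotone or $(-+-)$-bimodal when $\sigma_1>2$. The $(-+-)$-bimodal maps have three real fixed points, and the line $\sigma_1=2$ consists of the polynomials. See \cite[\S10]{Mil} and \cite{Fil} for all of this, and \cite{Mis} for the continuity of entropy. We shall also use the following results.

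\begin{theorem}\label{quoted}\leavevmode
\begin{enumerate}[\bfseries a.]
\item \textup{(\cite[Proposition 3.2 and its proof]{FP})} Let $p/q\in(0,1)$ be in lowest terms. Up to M\"obius conjugacy there is exactly one real quadratic rational map $f_{p/q}$ with two non-real fixed points and a cycle $\{x_n\}_{n\in\Z/q\Z}\subset\hat\R$, indexed in cyclic order, such that $x_n\mapsto x_{n+p}$ and the critical points are $x_0$ and $x_1$.
\item \textup{(\cite[Theorem 1.2]{Fil})} The restriction of $\hR$ to the region of maps with real critical points and three real fixed points has connected level sets.
\item \textup{(\cite[Theorem 1.1]{Gao}, \cite{BMS})} The restriction of $\hR$ to the unimodal region has connected level sets.
\end{enumerate}
\end{theorem}

Suppose that a real map of degree zero has two non-real fixed points. Send them to $0,\infty$ and send $\hat\R$ to the unit circle. The map becomes $w\mapsto w\,M(w)$, where $M$ is a M\"obius transformation that preserves the unit circle and reverses its orientation. After conjugating by a rotation, it is
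\begin{equation}\label{normal form}
f_{\eps,\theta}(w)=\ee^{\ii\theta}\,w\,\tau(w),\qquad \tau(w)=\frac{rw-1}{w-r},\qquad r=\cos\eps,
\end{equation}
with $(\eps,\theta)$ in the strip $\mathcal{P}:=(0,\pi/2)\times\R$. Conversely, each of these maps is conjugate to a real map of degree zero. Writing $w=\ee^{\ii x}$, we obtain a map $F=F_{\eps,\theta}$ of $\T:=\R/2\pi\Z$. We regard its entropy $\hR$ as a continuous function on $\mathcal{P}$. The following facts are checked directly.

\begin{itemize}
\item The map $\tau$ is an involution with fixed points $\ee^{\pm\ii\eps}$, and $f\circ\tau=f$. So the critical points and critical values of $F$ are
$$c_\pm=\pm\eps,\qquad v_\pm=\theta\pm2\eps.$$
In particular $(v_+,v_-)$ are linear coordinates on $\mathcal{P}$.
\item Put $I:=[-\eps,\eps]$ and $G:=(v_-,v_+)$. We have
\begin{equation}\label{derivative}
F'(x)=1-\frac{1-r^2}{|\ee^{\ii x}-r|^2}.
\end{equation}
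Hence $F$ is decreasing on $I$, and $0<F'<1$ off $I$. Each of the two laps is mapped onto $\T-G$. Thus $F$ has an \emph{increasing} and a \emph{decreasing inverse branch}; we take the domain of both to be the open arc $\T-\overline G$.
\item The reflection $x\mapsto-x$, that is $w\mapsto1/w$, conjugates $F_{\eps,\theta}$ to $F_{\eps,2\pi-\theta}$. We call this \emph{the symmetry}.
\item The multipliers at $0$ and $\infty$ are $\ee^{\pm\ii\theta}/\cos\eps$. Together with $\sigma_3=\sigma_1-2$ this gives
\begin{equation}\label{sigma}
\sigma_1+6=\frac{2(\cos\theta-\cos3\eps)}{\cos\eps\,\sin^2\eps}.
\end{equation}
\end{itemize}

\begin{proposition}\label{reduction}
Let $0<h<\log(2)$. Every map in $\mathcal{E}_h\cap\{\sigma_1\leq-6\}$ has non-real fixed points, and $(\eps,\theta)\mapsto\langle f_{\eps,\theta}\rangle$ is a homeomorphism
$$
\{(\eps,\theta)\in\mathcal{P}\mid 3\eps\leq\theta<\pi,\ \hR=h\}\longrightarrow\mathcal{E}_h\cap\{\sigma_1\leq-6\}
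$$
under which $\theta=3\eps$ corresponds to $\sigma_1=-6$.
\end{proposition}

\begin{proof}
A map in $\mathcal{E}_h$ has degree zero. If all its fixed points are real, they lie in the interval $f(\hat\R)$, and one of them has multiplier $\mu\geq1$: either a multiple one, or one of two consecutive simple ones. The map is then conjugate over $\R$ to $\frac1\mu(z+\frac1z)+a$ with $a\geq0$, for which $\sigma_1=\mu(1-a^2)-2+\frac4\mu$ \cite[Appendix C]{Mil}. The inequality $\sigma_1\leq-6$ says that the critical value $a-\frac2\mu$ is at least $1$. In that case each of $[-\infty,-1]$ and $[-1,0]$ covers $[-\infty,0]$, and the entropy is $\log(2)$. This proves the first assertion.

For $\theta\in\{0,\pi\}$ the map \eqref{normal form} commutes with $1/w$, so it lies on $\mathcal{S}(\R)$. For $0<\theta<\pi$ it does not, and $(\eps,\theta)$ is recovered continuously from the unique multiplier in the upper half-plane. By \eqref{sigma}, such a parameter has $\sigma_1\leq-6$ if and only if either $3\eps\leq\theta$, or $\eps>\pi/3$ and $\theta\geq2\pi-3\eps$. In the second case $F(\T)\subset I$, so the entropy is zero. The rest follows from \eqref{sigma}.
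\end{proof}

\section{A Maximum Principle for the Real Entropy}\label{maximum}
In this section we study the curves in $\mathcal{P}$ on which a critical orbit lands on a critical point. Proposition \ref{curves} shows that they are open arcs along which the entropy is monotone. The maximum principle, Proposition \ref{principle}, is a consequence.

\begin{convention}\label{setting 1}
A point $x\in\T$ is \emph{precritical of depth} $j\geq0$ if $F^j(x)$ is critical and no earlier iterate of $x$ is. A \emph{relation} is an equation $F^k(c)=c'$ with $k\geq1$ and $c,c'\in\{c_+,c_-\}$. It \emph{holds primitively} at a parameter if it holds there and $F(c)$ has depth $k-1$. Given a tangent vector $\nu$ to $\mathcal{P}$, a dot denotes the derivative in the direction $\nu$.
\end{convention}

Let $n_j$ be the number of precritical points of depth $j$. Then $F^k$ has $n_0+\dots+n_{k-1}$ turning points, so by \cite{MS}
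\begin{equation}\label{laps}
\hR=\lim_{k\to\infty}\frac1k\log(n_0+\dots+n_{k-1}).
\end{equation}
Note that $n_j$ is the number of pairs $(\mathbf{s},c)$, where $c$ is a critical point and $\mathbf{s}$ is a word of length $j$ in the two inverse branches, for which $\mathbf{s}(c)$ is defined.

Suppose that $F^k(c_\pm)=c'$ holds primitively at some parameter. Put $x_j=F^j(c_\pm)$ and $D_j=F'(x_1)\cdots F'(x_j)$, with $D_0=1$. For $t\in[0,1]$ define a covector at this parameter by
\begin{equation}\label{omega}
\omega^t_\pm(\nu):=\dot v_\pm+\sum_{j=1}^{k-1}\frac{t^j\dot F(x_j)}{D_j}-\frac{t^k\,\dot c'}{D_{k-1}}.
\end{equation}
By the chain rule,
\begin{equation}\label{ends}
\omega^0_\pm=dv_\pm,\qquad \omega^1_\pm=\frac{d\left(F^k(c_\pm)-c'\right)}{D_{k-1}}.
\end{equation}

The second part of the next lemma is positive transversality; compare \cite{Tsu,LSvS,Gao}. The interpolation in $t$ is taken from \cite{Tsu,LSvS}, and the proof rests on Thurston's contraction of quadratic differentials \cite{DH,Eps}. We give the details because we need the first part, in which only one critical orbit is assumed finite, for every $t$.

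\begin{lemma}\label{transversality}
Let $t\in[0,1]$. If $v_\pm$ is precritical, then $\omega^t_\pm\neq0$. If both $v_+$ and $v_-$ are precritical, then $\omega^t_+\wedge\omega^t_-$ is a positive multiple of $dv_+\wedge dv_-$.
\end{lemma}

\begin{proof}
\emph{A linear operator.} Let $A\subset\T$ be a finite set containing $c_+$ and $c_-$, and let $B=A\cup F(A)$. A function $X\in\R^B$ determines the tangent vector $\nu_X$ for which $\dot v_\pm=X(v_\pm)$. Using this vector, define a linear map $L:\R^B\to\R^A$ by
$$
LX(y):=\lim_{x\to y}\frac{X(F(y))-\dot F(x)}{F'(x)}.
$$
The quotient is holomorphic at $y$ even when $y=c_\pm$, because $\dot F(c_\pm)=\dot v_\pm$. Its value there is $-\dot F'(c_\pm)/F''(c_\pm)=\dot c_\pm$. We claim that
$$\Lambda_t:\R^B\to\R^A,\qquad \Lambda_tX:=X|_A-tLX$$
is surjective.

Suppose that $(\xi_y)_{y\in A}\neq0$ annihilates the image of $\Lambda_t$. For $X\equiv1$ we have $\dot\theta=1$, $\dot\eps=0$ and $\dot F\equiv1$, so $LX=0$. Hence $\sum\xi_y=0$. It follows that
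$$\Phi(x):=\frac12\sum_{y\in A}\xi_y\cot\frac{x-y}{2}$$
is a rational function of $w=\ee^{\ii x}$ that vanishes at $w=0,\infty$. Therefore $Q:=\Phi\,dx^2=-\Phi\,dw^2/w^2$ is a non-zero quadratic differential on the sphere whose poles are simple and lie in $A\cup\{w=0,\infty\}$. Its push-forward $f_*Q=\Psi\,dx^2$ is again integrable, so its poles are simple, and they lie in $B\cup\{w=0,\infty\}$.

The function
$$\frac{\dot F}{F'}=\frac{\dot\theta\,(rw-1)(w-r)-\ii\dot r\,(w^2-1)}{r(w^2-2rw+1)}$$
has poles only at the critical points. So all poles of the form $\Phi\,(\dot F/F')\,dx$ lie in $A$, and its residues there add up to zero. Moreover, $\Psi\,dx$ is the push-forward of the form $(\Phi/F')\,dx$. Consequently
$$
\sum_{y\in A}\xi_y\,LX(y)=\sum_{y\in A}\Res_y\left(\Phi\,\frac{X(F(y))-\dot F}{F'}\,dx\right)=\sum_{y\in B}X(y)\Res_y(\Psi\,dx)
$$
for every $X$. The assumption on $(\xi_y)$ now says that $\Phi\,dx$ and $t\Psi\,dx$ have the same residues on $B$. Then $Q-tf_*Q$ has at most two poles, both simple, and so $Q=tf_*Q$.

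Since $\int|f_*Q|\leq\int|Q|$, we must have $t=1$, with equality in the triangle inequality for $f^*f_*Q=Q+\tau^*Q$. So the meromorphic function $\tau^*Q/Q$ is non-negative, hence constant, hence equal to $1$ because $\tau$ is an involution. Thus $f^*Q=2Q$. Let $\Pi$ be the set of poles of $Q$, so that $\#\Pi\geq4$. A non-critical preimage of a pole is a pole, and therefore
$$2\,\#\Pi-2\leq\#f^{-1}(\Pi)\leq\#\Pi+2.$$
Hence $Q$ has four poles and no zeros. Comparing leading terms of $f^*Q=2Q$ at a fixed point shows that its multiplier is $2$ or $\pm\sqrt2$. Each term on the left of \eqref{index} is then $-1$ or $-1\pm\sqrt2$, and three such numbers cannot add up to $1$. This proves the claim.

\emph{The covectors.} Given $\nu$, define $X_\nu$ on precritical points, by induction on the depth, through
\begin{equation}\label{recursion}
X_\nu(c_\pm)=t\dot c_\pm,\qquad X_\nu(x)=t\,\frac{X_\nu(F(x))-\dot F(x)}{F'(x)}\quad(x\neq c_\pm).
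\end{equation}
If $v_\pm$ is precritical, unwinding the recursion gives
\begin{equation}\label{difference}
\omega_\pm^t(\nu)=\dot v_\pm-X_\nu(v_\pm).
\end{equation}

Suppose that both critical values are precritical, and let $A=B$ be the union of the two critical orbits. Then $\Lambda_t$ is invertible. If $\omega_+^t(\nu)=\omega_-^t(\nu)=0$, then $X=X_\nu|_A$ satisfies $\nu_X=\nu$ and $\Lambda_tX=0$, so $\nu=0$. Thus $\omega_+^t\wedge\omega^t_-\neq0$ for all $t\in[0,1]$, and its sign is the sign at $t=0$.

Suppose finally that only one critical value, say $v_+$, is precritical. Let $A$ consist of $c_-$ and the orbit of $c_+$. Then $B=A\sqcup\{v_-\}$, so the kernel of $\Lambda_t$ has dimension one. For any $\nu$, extend $X_\nu|_A$ to $X\in\R^B$ by $X(v_-)=\dot v_-$. If $\omega_+^t$ were zero, we would have $\nu_X=\nu$ and $\Lambda_tX=0$ for every $\nu$, and the kernel would have dimension at least two.
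\end{proof}

\begin{proposition}\label{curves}
Fix a relation, and let $\Gamma$ be a connected component of the subset of $\mathcal{P}$ where it holds primitively. Then $\Gamma$ is a smooth submanifold diffeomorphic to $\R$, and $\hR$ is monotone along $\Gamma$.
\end{proposition}

\begin{proof}
By the symmetry we may take the relation to be $F^k(c_+)=c'$. Among the parameters where it holds, primitivity is an open condition. So by \eqref{ends} and Lemma \ref{transversality}, $\Gamma$ is a one-dimensional submanifold, and $\omega^1_+$ is a nowhere zero conormal field along it. If $\Gamma$ were a Jordan curve, this field would have winding number $\pm1$ by the theorem on turning tangents. But $\{\omega_+^t\}_{t\in[0,1]}$ deforms it, through nowhere zero covector fields along $\Gamma$, to the constant field $dv_+$. Hence $\Gamma\cong\R$.

Orient $\Gamma$ by the tangent field $\nu$ such that $\omega_+^1\wedge\omega=\omega(\nu)\,dv_+\wedge dv_-$ for all covectors $\omega$. By Lemma \ref{transversality}, $\omega_-^1(\nu)>0$ at every point of $\Gamma$ where $v_-$ is precritical. We show that for each word $\mathbf{s}$ and critical point $c$, the open set $U\subset\Gamma$ on which $z:=\mathbf{s}(c)$ is defined is a final segment of $\Gamma$, possibly empty or all of $\Gamma$. Then every $n_j$ is non-decreasing along $\Gamma$, and so is $\hR$ by \eqref{laps}.

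For the empty word, $U=\Gamma$. Assume that $U$ is a final segment. One more inverse branch can be applied to $z$ exactly on the set $U'\subset U$ where $z\notin\overline G$. If $z=v_+$ at one point of $U$, then $z=v_+$ throughout $U$, since the itinerary of $v_+$ up to its first visit to a critical point is constant on $\Gamma$. In this case $U'$ is empty. Otherwise $z$ can meet $\partial G$ only at the left endpoint $v_-$. For $t=1$ the recursion \eqref{recursion} computes $\dot z$, so at such a meeting \eqref{difference} gives
$$\dot v_--\dot z=\omega_-^1(\nu)>0.$$
Thus $z$ can leave $\overline G$ but cannot enter it, and $U'$ is a final segment.
\end{proof}

\begin{proposition}\label{principle}
On any non-empty compact set $K\subset\mathcal{P}$, the maximum and the minimum of $\hR$ are attained on $\partial K$.
\end{proposition}

\begin{proof}
We treat the maximum; for the minimum, reverse the inequalities. Suppose that $\max_{\partial K}\hR<h<\max_K\hR$, and let $W$ be a component of $K\cap\{\hR>h\}$. It is open, and $\hR=h$ on $\partial W$. In particular $\hR$ is not constant on $W$.

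Some relation holds somewhere in $W$. Otherwise no point $\mathbf{s}(c)$ would meet $\partial G$ over $W$. By induction on the length of $\mathbf{s}$, each would be defined on all of $W$ or on none of it, and $\hR$ would be constant by \eqref{laps}.

Choose a relation $F^k(c)=c'$ that holds at some $P\in W$, with $k$ as small as possible. Then it is primitive wherever it holds in $W$. Let $\Gamma$ be the curve of Proposition \ref{curves} through $P$, and let $C$ be the compact set $W\cap\{\hR\geq\hR(P)\}$. The relation holds primitively on a compact subset of $C$, so $\Gamma\cap C$ is compact. On the other hand, $\hR\geq\hR(P)$ on one of the two halves into which $P$ divides $\Gamma$. This half cannot cross $\partial W$, so it lies in $\Gamma\cap C$. That is impossible, since $\Gamma\cong\R$.
\end{proof}

\section{Constructing a Farey Decomposition of the Bimodal Region}\label{construction}
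To use the maximum principle we need domains on whose boundaries the entropy is known. Proposition \ref{triangles} constructs them, and Proposition \ref{cells} describes the isentropes inside. We borrow a familiar device from the study of non-invertible circle maps (see e.g.\ \cite{Boy}) and compare $F$ with a monotone map.

Let $\eta:\R\to[-\eps,\eps]$ be the continuous, odd, $2\pi$-periodic function with $\eta(x)=x$ on $I$ and $\ee^{\ii\eta(x)}=\tau(\ee^{\ii x})$ on $[\eps,2\pi-\eps]$. Put
$$H(x):=x+\theta+\eta(x).$$
This is the lift of an orientation-preserving homeomorphism of $\T$, also denoted by $H$. It agrees with $F$ off the interior of $I$, and $H(I)=\overline G$.

\begin{convention}\label{setting 2}
Fractions $a=p_a/q_a\in[0,1]$ are written in lowest terms. Every $m=p/q\in(0,1)$ is the mediant $a\oplus b:=(p_a+p_b)/(q_a+q_b)$ of a unique pair $a<b$ with $p_bq_a-p_aq_b=1$, its \emph{parents}. Its \emph{children} are $m^-:=a\oplus m$ and $m^+:=m\oplus b$. We write $g_a:=H^{q_a}-2\pi p_a$. These maps commute with $H$ and with each other, and $g_m=g_a\circ g_b$.
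\end{convention}

The number $g_a(x)$ is continuous in $(\eps,\theta,x)$ and strictly increasing in $\theta$, and
$$|g_a(x)-x-q_a(\theta-2\pi a)|\leq q_a\eps.$$
Hence we can define four continuous functions of $\eps\in(0,\pi/2)$ by
\begin{align*}
\theta=\alpha_a(\eps)&\iff g_a(\eps)=-\eps, & \theta=\lambda_a(\eps)&\iff g_a(\eps)=\eps,\\
\theta=\beta_a(\eps)&\iff g_a(-\eps)=\eps, & \theta=\rho_a(\eps)&\iff g_a(-\eps)=-\eps.
\end{align*}
All four tend to $2\pi a$ as $\eps\to0$, and $\lambda_a,\rho_a$ lie strictly between $\alpha_a$ and $\beta_a$. The symmetry gives $\alpha_{1-a}=2\pi-\beta_a$ and $\lambda_{1-a}=2\pi-\rho_a$. For $m$ with parents $a<b$, define the \emph{triangle}
$$\Delta_m:=\{(\eps,\theta)\in\mathcal{P}\mid\beta_a(\eps)\leq\theta\leq\alpha_b(\eps)\}.$$
Its \emph{sides} are the subsets where $\theta=\beta_a$ and where $\theta=\alpha_b$. For example, $\Delta_{1/2}$ is the triangle $3\eps\leq\theta\leq2\pi-3\eps$.

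\begin{proposition}\label{triangles}
Let $m=p/q\in(0,1)$ have parents $a<b$.
\begin{enumerate}[\bfseries a.]
\item \textup{(apex)} There is $\eps_m\in(0,\pi/3]$ such that $\alpha_b(\eps)-\beta_a(\eps)$ has the same sign as $\eps_m-\eps$. The point $P_m$ where the two sides of $\Delta_m$ meet represents $f_{p/q}$.
\item \textup{(tongue)} On $(0,\eps_m)$ we have $\beta_a<\lambda_m\leq\rho_m<\alpha_b$. Hence
$$T_m:=\{\eps\leq\eps_m,\ \lambda_m\leq\theta\leq\rho_m\}$$
is a connected subset of $\Delta_m$ containing $P_m$.
\item \textup{(entropy)} We have $\hR\geq h_q$ on $\Delta_m$, and $\hR=h_q$ on $T_m$.
\item \textup{(subdivision)} We have $\eps_{m^\pm}<\eps_m$ and
$$\Delta_m=\Delta_{m^-}\cup R_m^-\cup T_m\cup R_m^+\cup\Delta_{m^+},$$
where the cells $R^\pm_m$ are given by
\begin{align*}
R_m^-&:=\{\eps\leq\eps_m,\ \max(\alpha_m,\beta_a)\leq\theta\leq\lambda_m\},\\
R_m^+&:=\{\eps\leq\eps_m,\ \rho_m\leq\theta\leq\min(\beta_m,\alpha_b)\}.
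\end{align*}
The set $R_m^\pm\cap\Delta_{m^\pm}$ is a side of $\Delta_{m^\pm}$. The sets $\Delta_{m^-}\cup R_m^-$ and $R_m^+\cup\Delta_{m^+}$ meet only in $T_m$.
\item \textup{(sides)} On each side of $\Delta_m$, the entropy is a non-increasing function of $\eps$. It tends to $\log(2)$ as $\eps\to0$ and equals $h_q$ at $P_m$.
\end{enumerate}
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[dotted] (-0.4,0)--(10.4,0);
\draw[thick] (0,0)--(5,4)--(10,0);
\draw[thick] (2.5,2)--(5,0)--(7.5,2);
\filldraw[fill=gray!25] (5,0)..controls(4.45,1.5)and(4.45,2.8)..(5,4)..controls(5.55,2.8)and(5.55,1.5)..(5,0);
\draw[dashed] (5,4)..controls(5.7,3)and(5.9,2)..(6,0.8);
\node at (5,2.1){$T_m$};
\node at (3.7,2.05){$R_m^-$};
\node at (6.55,2.05){$R_m^+$};
\node at (2.5,0.8){$\Delta_{m^-}$};
\node at (7.6,0.8){$\Delta_{m^+}$};
\node[above] at (5,4){$P_m$};
\node[above left] at (2.5,2){$P_{m^-}$};
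\node[above right] at (7.5,2){$P_{m^+}$};
\node[below] at (0,0){$2\pi a$};
\node[below] at (5,0){$2\pi m$};
\node[below] at (10,0){$2\pi b$};
\end{tikzpicture}
\caption{A schematic picture of $\Delta_m$, with $\theta$ horizontal and $\eps$ vertical. The dotted line $\eps=0$ is not part of $\mathcal{P}$. The dashed curve is one of the cross-cuts in the proof of Proposition \ref{cells}.}
\label{fig:triangle}
\end{figure}

\begin{proof}
\emph{The orbit of $I$.} Fix a parameter in $\Delta_m$. This means that $g_a(-\eps)\geq\eps$ and $g_b(\eps)\leq-\eps$. In other words, $g_a(I)$ and $g_b^{-1}(I)$ lie to the right of $I$, where we allow a common endpoint. Write each $n\in\Z$ uniquely as $n=jp-lq$ with $0\leq j<q$, and set $I_n:=H^j(I)-2\pi l\subset\R$. Since $q_ap-p_aq=1$ and $q_bp-p_bq=-1$, we have
\begin{equation}\label{successor}
I_{n+1}=\begin{cases}g_a(I_n)&\text{if } j<q_b,\\ g_b^{-1}(I_n)&\text{if } j\geq q_b.\end{cases}
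\end{equation}
So $I_{n+1}$ lies to the right of $I_n$ for every $n$. As $I_{n+q}=I_n+2\pi$, the arcs $I,H(I),\dots,H^{q-1}(I)$ have disjoint interiors in $\T$. They are disjoint if $\beta_a<\theta<\alpha_b$.

\emph{Statement} \textbf{a}. We have $\beta_a<\alpha_b$ for small $\eps$. The arcs $I$ and $H(I)$ have total length $6\eps$, so $\Delta_m$ contains no point with $\eps>\pi/3$. Thus $\beta_a>\alpha_b$ there. It remains to see that $\beta_a=\alpha_b$ for only one $\eps$. If $\theta=\beta_a=\alpha_b$, the intervals $I_n$ tile $\R$ and $g_m(-\eps)=-\eps$. Their left endpoints $x_n$ then satisfy $F(x_n)=x_{n+p}$ in $\T$, with $x_0=c_-$ and $x_1=c_+$. By Theorem \ref{quoted}\textbf{a} the map is conjugate to $f_{p/q}$, and its multipliers determine $\eps$.

\emph{Statement} \textbf{b}. Let $\eps<\eps_m$. At $\theta=\alpha_b$ we have $g_a(-\eps)>\eps$ and $g_b(\eps)=-\eps$, so
$$g_m(\eps)=g_a(-\eps)>\eps,\qquad g_m(-\eps)=g_b(g_a(-\eps))>g_b(\eps)=-\eps.$$
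Hence $\lambda_m,\rho_m<\alpha_b$, and by the symmetry $\lambda_m,\rho_m>\beta_a$. Suppose that $\rho_m<\theta<\lambda_m$ for some $\theta$. This parameter lies in $\Delta_m$, and $g_m(I)$ is contained in the interior of $I$. Let $Y=\T-\bigcup_{j=0}^{q-1}H^j(I)$. Then $H(Y)=\T-\bigcup_{j=1}^{q}H^j(I)$ has greater length than $Y$. But $H'<1$ on $Y$ by \eqref{derivative}, a contradiction. So $\lambda_m\leq\rho_m$. By continuity, $\beta_a,\lambda_m,\rho_m,\alpha_b$ all agree at $\eps_m$.

\emph{Statement} \textbf{c}. Put $J_j:=H^{-j}(I)\subset\T$. For a parameter in $\Delta_m$, the arcs $J_{-1}=\overline G,J_0,\dots,J_{q-2}$ have disjoint interiors. Hence $F(J_0)=\T-G$ contains $J_0,\dots,J_{q-2}$, and $F(J_j)=J_{j-1}$ for $1\leq j\leq q-2$. The matrix of these coverings has characteristic polynomial $t^{q-1}-t^{q-2}-\dots-1$. The entropy is at least the logarithm of its spectral radius \cite{BGMY}, which is $h_q$.

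On $T_m$ we have $g_m(I)\supset I$, that is, $H^{-(q-1)}(I)\subset\overline G$. The critical points and the values of the decreasing inverse branch lie in $I$, and the increasing inverse branch is $H^{-1}$. So after $q-1$ consecutive uses of the increasing branch, no further branch can be applied. Therefore, if $\mathbf{s}(c)$ is defined, the word $\mathbf{s}$ without its last applied letter has no run of $q-1$ increasing letters. Apart from a bounded tail, such words are concatenations of $q-1$ blocks of lengths $1,\dots,q-1$, so their number has growth rate $r_q$. By \eqref{laps}, $\hR\leq h_q$.

\emph{Statement} \textbf{d}. The parents of $m^+$ are $m$ and $b$. On $\Delta_{m^+}$ we therefore have
$$g_a(-\eps)=g_b^{-1}(g_m(-\eps))\geq g_b^{-1}(\eps)>g_b^{-1}(-\eps)\geq\eps.$$
So $\beta_a<\theta\leq\alpha_b$ there. This gives $\Delta_{m^+}\subset\Delta_m$ and $\eps_{m^+}<\eps_m$. The case of $m^-$ is symmetric. The remaining assertions follow from \textbf{b} and the inequalities $\alpha_m<\lambda_m$ and $\rho_m<\beta_m$.

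\emph{Statement} \textbf{e}. By the symmetry it suffices to consider the side $\theta=\beta_a$. The left endpoint of $I_n$ can lie in $I=I_0$ only if $n=0$ or $n=1$. Hence $H^j(c_-)\notin I$ in $\T$ for $0<j<q_a$, and the relation $F^{q_a}(c_-)=c_+$ holds primitively on this side. By Proposition \ref{curves} the entropy is monotone along it. The side contains a side of each of $\Delta_{m^-},\Delta_{(m^-)^-},\dots$, and the denominators of these fractions tend to infinity. Now \textbf{c} gives both the limit as $\eps\to0$ and the value at $P_m$.
\end{proof}

The cells $R_m^\pm$ are not compact, so the maximum principle does not apply to them directly. It would not exclude components of an isentrope that run off to the ideal vertex $(0,2\pi m)$ without meeting the boundary. We deal with this by finding cross-cuts near that vertex along which the entropy is monotone.

\begin{proposition}\label{cells}
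Let $m=p/q\in(0,1)$ and $h_q\leq h<\log(2)$. In each of $R_m^-$ and $R_m^+$, the level set $\hR=h$ is connected and accumulates at $(0,2\pi m)$.
\end{proposition}

\begin{proof}
By the symmetry it is enough to treat $R_m^+$. Let $a<b$ be the parents of $m$, and put $\kappa:=\min(\beta_m,\alpha_b)$ on $(0,\eps_m]$. The graph of $\kappa$ follows a side of $\Delta_{m^+}$ up to $P_{m^+}$, and then a side of $\Delta_m$ up to $P_m$. By Proposition \ref{triangles}\textbf{e}, the entropy on this graph is non-increasing in $\eps$, from $\log(2)$ to $h_q$. So the level set $\hR=h$ meets the graph in a non-empty connected set $S$. On the graph of $\rho_m$ the entropy is $h_q$. The intermediate value theorem then gives a point of the level set for every small $\eps$, which proves the second assertion.

For a parameter in $\Delta_m$, put $u:=g_b^{-1}(-\eps)\geq\eps$. Apply $H^{1-q}$ to the intervals $I_n$ and use \eqref{successor} with $j=q-1$. We find that, among the lifts of the arcs $J_j=H^{-j}(I)$ with $0\leq j<q$, the first one to the right of $I$ is the lift $g_b^{-1}(I)$ of $J_{q_b}$. Therefore
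\begin{equation}\label{free}
H^j(x)\notin I\ \text{ in }\T\qquad\text{for } x\in(\eps,u)\text{ and }0\leq j<q.
\end{equation}

\emph{The cross-cuts.} Put $b_0=b$ and $b_{k+1}=m\oplus b_k$, so that $g_{b_k}=g_m^k\circ g_b$. Fix $k\geq1$ and $\eps<\eps_m$. At $\theta=\rho_m$ we have $g_b(\eps)<-\eps=g_m(-\eps)$, so $g_{b_k}(\eps)<-\eps$. At $\theta=\alpha_b$ we have $g_b(\eps)=-\eps<g_m(-\eps)$, so $g_{b_k}(\eps)>-\eps$. Thus
$$\rho_m<\alpha_{b_k}<\alpha_b\quad\text{on }(0,\eps_m),$$
and the graph of $\alpha_{b_k}$ passes through $P_m$. By Proposition \ref{triangles}\textbf{a} for $b_{k+1}$, we have $\alpha_{b_k}<\beta_m$ exactly when $\eps>\eps_{b_{k+1}}$, with equality exactly at $\eps_{b_{k+1}}$. Hence
$$K_k:=\{\eps_{b_{k+1}}\leq\eps\leq\eps_m,\ \alpha_{b_k}\leq\theta\leq\kappa\}\subset R_m^+$$
is a closed topological disk. It is bounded by two arcs from $P_{b_{k+1}}$ to $P_m$, one on the graph of $\kappa$ and one on the graph of $\alpha_{b_k}$; see Figure \ref{fig:triangle}.

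We already know that the entropy is monotone on the first arc. On the second arc, away from $P_m$, we have $g_m^k(\eps)=u>\eps$, and so
$$\eps<g_m(\eps)<\dots<g_m^k(\eps)=u.$$
There the arcs $J_0,\dots,J_{q-1}$ are disjoint, so $\eps$ lies only in $J_0$ and $u$ lies only in $J_{q_b}$. With \eqref{free}, this shows that $H^n(c_+)\notin I$ for $0<n<kq+q_b$. Hence the relation $F^{kq+q_b}(c_+)=c_-$ holds primitively. By Proposition \ref{curves} and continuity, the entropy is monotone on the second arc as well.

By Lemma \ref{disk} below, the level set $\hR=h$ in $K_k$ is connected, and it meets $S$ if it is non-empty.

\emph{Exhaustion.} We claim that every point of $R_m^+$ with $\theta>\rho_m$ lies in some $K_k$. At such a point $g_m(-\eps)>-\eps$, so $g_m(u)>u$. Also $g_m(\eps)>\eps$, because $\theta>\rho_m\geq\lambda_m$. If $g_m$ had a fixed point in $(\eps,u)$, then \eqref{free} and \eqref{derivative} would give $g_m'(x)<1$ at the largest one, $x$. This contradicts $g_m(y)>y$ on $(x,u]$. So $g_m$ has no fixed point in $[\eps,u]$, and $g_m^k(\eps)\geq u$ for some $k\geq1$. This inequality says that $\theta\geq\alpha_{b_k}$. As $\theta\leq\beta_m$, it also forces $\eps\geq\eps_{b_{k+1}}$, and the claim follows.

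The rest of $R_m^+$ is the graph of $\rho_m$. It misses the level set if $h>h_q$. If $h=h_q$, it lies in the level set and meets $S$ at $P_m$. In both cases the level set is a union of connected sets that all meet the connected set $S$.
\end{proof}

Here is the lemma used in the proof.

\begin{lemma}\label{disk}
Let $K\subset\mathcal{P}$ be a closed topological disk bounded by two arcs with the same endpoints, along each of which $\hR$ is monotone. Then every non-empty level set of $\hR$ in $K$ is connected and meets both arcs.
\end{lemma}

\begin{proof}
By Proposition \ref{principle}, every value $h$ of $\hR$ on $K$ lies between its values at the two endpoints, so it is taken on both arcs. Put $K^+=K\cap\{\hR\geq h\}$ and $K^-=K\cap\{\hR\leq h\}$. By monotonicity, $K^+\cap\partial K$ is connected. If $K^+$ were a disjoint union of two non-empty compact sets, one of them would therefore miss $\partial K$. On the boundary of a small closed neighborhood of that set we would have $\hR<h$, contrary to Proposition \ref{principle}. So $K^+$ is connected, and likewise $K^-$. A disk is unicoherent: two closed connected subsets that cover it have connected intersection \cite[\S57]{Kur}. Hence $K^+\cap K^-$ is connected.
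\end{proof}

\section{Proof of the Main Theorem}\label{proof}
We now count components by moving up the Farey tree. One elementary observation is used twice. If $C$ and $D$ are closed subsets of a space, $C$ is connected, $C\cap D$ is non-empty and connected, and $D$ has finitely many components, then $C\cup D$ has as many components as $D$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $h\in(h_q,h_{q+1}]$ and let $E$ be the level set $\hR=h$ in $\mathcal{P}$. For a fraction $m$ with denominator $q_m$ and parents $a<b$, let $d(m)$ be the number of fractions in $(a,b)$ with denominator at most $q$. All fractions in $(a,b)$ have denominator at least $q_m$, so $d(m)=0$ when $h_{q_m}\geq h$. We claim that whenever $h_{q_m}\leq h$:
\begin{enumerate}[(i)]
\item $E\cap(R_m^\pm\cup\Delta_{m^\pm})$ has $1+d(m^\pm)$ components;
\item $E\cap\Delta_m$ has $1+d(m)$ components.
\end{enumerate}
Only finitely many $m$ are concerned, so we may use downward induction on $q_m$.

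For (i), the set $E\cap R_m^\pm$ is non-empty and connected by Proposition \ref{cells}. If $h_{q_{m^\pm}}>h$, then $E$ misses $\Delta_{m^\pm}$ by Proposition \ref{triangles}\textbf{c}, and $d(m^\pm)=0$. Otherwise $E\cap\Delta_{m^\pm}$ has $1+d(m^\pm)$ components by induction. It meets $E\cap R_m^\pm$ in the part of $E$ on one side of $\Delta_{m^\pm}$, which is non-empty and connected by Proposition \ref{triangles}\textbf{e}. The observation above gives (i).

For (ii), suppose first that $h_{q_m}<h$. Then $E$ misses $T_m$, so $E\cap\Delta_m$ is the disjoint union of the two closed sets in (i). It has $2+d(m^-)+d(m^+)=1+d(m)$ components. If instead $h_{q_m}=h$, the two sets in (i) are connected, and both meet the connected set $T_m\subset E$. There is then one component, and $d(m)=0$. This proves the claim. The induction also shows that every component in (i) or (ii) contains a set $E\cap R^\pm_{m'}$ with $h_{q_{m'}}\leq h$.

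Now take $m=1/2$. By the symmetry, $\lambda_{1/2}\leq\pi\leq\rho_{1/2}$ on $(0,\pi/3]$. Since $h>h_2=0$, the set $E$ misses $T_{1/2}$. Therefore
$$E\cap\{3\eps\leq\theta<\pi\}=E\cap\left(R^-_{1/2}\cup\Delta_{1/3}\right).$$
The parents of $1/3$ are $0$ and $1/2$. By (i) and Proposition \ref{reduction}, the number of components of $\mathcal{E}_h\cap\{\sigma_1\leq-6\}$ is
$$1+d(1/3)=1+\frac12\sum_{k=3}^q\varphi(k)=\frac12\sum_{k=1}^q\varphi(k).$$
By Proposition \ref{cells}, each of them accumulates in the $(\eps,\theta)$-plane at a point $(0,2\pi m')$ with $0<m'\leq1/2$. There $\sigma_1\to-\infty$ by \eqref{sigma}, so each component is unbounded.

It remains to add the set $\mathcal{E}_h\cap\{\sigma_1\geq-6\}$, which is connected by Lemma \ref{rest} below. The two parts of $\mathcal{E}_h$ intersect in $\mathcal{E}_h\cap\{\sigma_1=-6\}$. This corresponds to the part of $E$ on the side $\theta=3\eps$ of $\Delta_{1/2}$, so it is non-empty and connected. By the observation above, the number of components does not change.
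\end{proof}

The last lemma joins together the known monotonicity theorems quoted in \S\ref{background}.

\begin{lemma}\label{rest}
For $0<h<\log(2)$, the set $\mathcal{E}_h\cap\{\sigma_1\geq-6\}$ is connected.
\end{lemma}

\begin{proof}
Let $S_1$, $S_2$ and $S_3$ be the parts of $\mathcal{E}_h$ on the line $\sigma_1=-6$, in the unimodal region, and in the region of maps with three real fixed points, respectively. The set $S_1$ is connected by Propositions \ref{reduction} and \ref{triangles}\textbf{e} (see also \cite[Lemma 4.2]{FP}). The sets $S_2$ and $S_3$ are connected by Theorem \ref{quoted}. By Proposition \ref{reduction}, $\sigma_1>-6$ on $S_3$. A map in $\mathcal{E}_h$ with $\sigma_1\geq2$ is either $(-+-)$-bimodal or a polynomial $z^2+c$ with $c<-1$, so it lies in $S_3$. Hence the set in question is $S_1\cup S_2\cup S_3$.

By Proposition \ref{triangles}\textbf{e}, the line $\sigma_1=-6$ contains a compact segment, disjoint from $\mathcal{S}(\R)$, with $\hR<h$ at one end and $\hR>h$ at the other. Every sufficiently small translate of it into the strip $-6<\sigma_1<2$ meets $S_2$. So $S_1$ contains a limit point of $S_2$. Similarly, the segment $\{\langle z^2+c\rangle\mid-2\leq c\leq-1\}$ has entropy $\log(2)$ at one end and $0$ at the other. A small translate of it into the strip still consists of maps with three real fixed points, so it contains a point of $S_2\cap S_3$. Thus the union is connected.
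\end{proof}

\begin{remark}
The proof also locates the limit points of the bimodal part of $\mathcal{E}_h$ at infinity. The set $E\cap\{3\eps\leq\theta<\pi\}$ is covered by the finitely many sets $R_m^\pm$ and $T_m$ with $0<m\leq1/2$ and $h_{q_m}\leq h$. By Proposition \ref{cells}, its limit points on the line $\eps=0$ are therefore exactly the points $(0,2\pi m)$ for these $m$. In the compactification of \cite[\S2]{FP}, these are the roots of unity $\ee^{2\pi\ii m}$.
\end{remark}

\end{document}
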